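\documentclass[11pt,letterpaper]{article}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Deterministic Approximation for the\\ Non-monotone Submodular Multiple Knapsack Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the submodular multiple knapsack problem (SMKP), elements are packed into any number of bins of different budgets so as to maximize a submodular profit. Sun, Zhang and Zhang gave a deterministic algorithm for monotone profits and asked for one for non-monotone profits, where a randomized $0.385$-approximation was known. We answer this question with the best possible ratio. Let $\chi\in[0.464,0.471]$ be the threshold recently identified by Chen et al.\ for a matroid constraint. We give a deterministic polynomial-time $(\chi-\epsilon)$-approximation for non-monotone SMKP, even under any constant number of multiple knapsack constraints. Conversely, every ratio above $\chi$ requires exponentially many value queries, even with randomization.
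\end{abstract}

\section{Introduction}

A \emph{multiple knapsack constraint} on a set $N$ of $n$ elements consists of a cost $c(u)>0$ for each element and $m$ bins with budgets $B_1,\ldots,B_m$. A set satisfies the constraint if its elements can be distributed among the bins without exceeding any budget. The number $m$ is part of the input. Linear profits admit a deterministic PTAS under this constraint \cite{CK}.

The \emph{submodular multiple knapsack problem} (SMKP) asks to maximize a non-negative submodular function under such a constraint. In $d$-SMKP, the solution must satisfy $d$ of them, each with its own costs and bins. For monotone functions, Fairstein et al.~\cite{FKNRS} obtained a randomized $(1-e^{-1}-\epsilon)$-approximation for SMKP, and Sun, Zhang and Zhang~\cite{SZZ} matched it deterministically. For non-monotone functions, Fairstein, Kulik and Shachnai~\cite{FKS} gave a randomized $0.385$-approximation. Finding a deterministic algorithm was left open in \cite{SZZ}.

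Chen, Gao, Lin, Sun and Zhang~\cite{CGLSZ} have since determined the optimal ratio $\chi$ for non-monotone submodular maximization over a matroid. It satisfies $2\sqrt3-3\le\chi<0.471$ \cite{AD,AL}. They approach it deterministically for a matroid and for a fixed number of single-bin constraints. Their algorithm for general convex sets needs gradients of a continuous objective, which for a set function are obtained by sampling. It therefore does not give a deterministic algorithm for SMKP.

We determine the approximability of non-monotone SMKP, for deterministic and randomized algorithms alike.

\begin{theorem}\label{thm:main}
For every fixed $d\ge1$ and $\epsilon>0$, non-monotone $d$-SMKP has a deterministic polynomial-time $(\chi-\epsilon)$-approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:hard}
For every fixed $\epsilon>0$, a randomized $(\chi+\epsilon)$-approximation algorithm for non-monotone SMKP needs $\exp(\Omega(n))$ value queries in expectation, for infinitely many $n$.
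\end{theorem}

Theorem~\ref{thm:main} is the main result, and its proof needs only the definition of $\chi$ from \cite{CGLSZ}. Theorem~\ref{thm:hard} is a short reduction from their lower bound.

\subsection{Technique Overview}

The algorithm of \cite{SZZ} views the content of a bin as a single element and values a family of contents by its union. This objective need not be submodular when $f$ is non-monotone. The knapsack algorithm of \cite{CGLSZ} enumerates partition matroids, and with many bins the natural enumeration is no longer polynomial. We instead move a fractional point $x$ through the packing polytope.

\subsubsection{The Comparison Inequality}

As in \cite{AD,AL,CGLSZ}, at each $x$ we seek a feasible set $S$ and a vector $g$ such that, up to small errors,
\[ \chi f(O)\le f(S)+\ip{g}{\one_O-x}, \]
where $O$ is optimal. Gradient ascent makes the last term small on average.

Coordinates of $x$ above a constant can be handled by pseudo-random sets. The tiny coordinates are the obstacle, since they may carry most of $O$. We prove a comparison inequality with coefficient $\chi$ in which they enter through a single kind of term: the marginal value of their part of $O$, minus the marginal value of the tiny elements that we use. This term has a \emph{non-negative} multiplier, so local search can control it. The inequality requires the first marginal to be non-negative. We enforce this by a linear correction obtained from submodular minimization.

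\subsubsection{The Algorithm}

From $x$ we build one linear order on $N$. Any set that roughly follows $x$ on all intervals of this order can be almost completely packed, in all $d$ constraints. We replace the tiny coordinates by a few representatives from each stretch of the order, chosen by local search. The representatives follow $x$, yet their marginals bound those of \emph{every} tiny element. Hence $g$ is valid for $O$, however differently $O$ fills the bins. Finally, we round by repeatedly pairing neighbours in the order and choosing pseudo-random signs.

\subsection{Related Work}

SMKP was introduced by Feldman~\cite{Feldman}. For the continuous relaxation of non-monotone problems, the ratio rose from $0.401$ \cite{BF401} to $4/9$ \cite{AL}, $2\sqrt3-3$ \cite{AD} and $\chi$ \cite{CGLSZ}. One would expect these algorithms, combined with the rounding of \cite{FKS}, to improve the \emph{randomized} ratio for SMKP. We know of no earlier deterministic algorithm for non-monotone SMKP.

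Several of our ingredients are borrowed. From \cite{CGLSZ} we take the duality between comparison inequalities and balanced tests, the separate treatment of large and small coordinates with an omitted middle range, local search for the small ones, and gradient estimates along a chain. Gaussian pseudo-random sets are due to Adamczyk, Ueltzen and Vondr\'ak~\cite{AUV}, and are also used in \cite{CGLSZ}. Local search over labelled elements comes from \cite{BFdet}, slots from \cite{ST}, and projection with an approximate oracle from \cite{KKL}. We prove the versions that we need.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and constructs the pseudo-random sets. Section~\ref{sec:comp} proves the comparison inequality. Section~\ref{sec:alg} presents the algorithm, and Section~\ref{sec:concl} lists open problems. The appendix proves Theorem~\ref{thm:hard}.

\section{Preliminaries}\label{sec:prelim}

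The submodular function $f:2^N\to\mathbb R_+$ is given by a value oracle, and $f(\emptyset)$ may be positive. We write $f(A\mid S)=f(A\cup S)-f(S)$ and $x(S)=\sum_{u\in S}x_u$. The \emph{multilinear extension} $F(x)$ is the expected value of a set containing each $u$ independently with probability $x_u$. We use subadditivity and the following standard facts \cite{BFNS,Lovasz,Schrijver}.

\begin{itemize}
\item[(S1)] If every element lies in a random set $R$ with probability at most $p$, then $\E f(A\cup R)$ and $\E f(A\setminus R)$ are at least $(1-p)f(A)$.
\item[(S2)] The \emph{chain vector} $v$ lists the marginal of each element with respect to its predecessors in a fixed order. It satisfies $f(N)-f(N\setminus S)\le v(S)\le f(S)-f(\emptyset)$.
\item[(S3)] Among random sets with marginals $x$, the set $\{u:x_u\ge\theta\}$ with $\theta$ uniform in $[0,1]$ has the least expected value, denoted $\hat f(x)$. If $f\le M$, then $\hat f$ is $2M$-Lipschitz in $\ell_\infty$.
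\item[(S4)] Given $A$, submodular minimization finds in deterministic polynomial time a dual vector $\pi\ge0$ on $N\setminus A$ with $\|\pi\|_1\le f(A)$ and $f(S\mid A)\ge-\pi(S)$ for all $S\subseteq N\setminus A$.
\end{itemize}

A $C^1$ function on a box is \emph{DR} if its gradient is coordinatewise non-increasing. Such a function is concave between comparable points. Multilinear extensions are DR, and affine substitutions with non-negative matrices preserve the property.

\begin{lemma}\label{lem:dr}
Let $\Phi:[0,1]^n\to[0,M]$ be DR and $0\le\theta<1$.
\begin{itemize}
\item[(i)] If $\theta x\le x'\le x$ or $x\le x'\le\theta x+(1-\theta)\one$, then $\Phi(x')\ge\theta\Phi(x)$.
\item[(ii)] On $[\rho,1-\rho]^n$ we have $\|\nabla\Phi\|_1\le 2M/\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), $x'=\theta x+(1-\theta)p$ for a point $p$ of the cube comparable with $x$. For (ii), decreasing by $\rho$ all coordinates with positive derivative lowers $\Phi$ by at least $\rho$ times the sum of these derivatives. Negative derivatives are symmetric.
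\end{proof}

We now recall $\chi$. Fix $q\in(\mathbb Q\cap(0,1))^k$. For $z=(a,b)\in[0,1]^{2k}$, write
\[ \bar z_i=q_ia_i+(1-q_i)b_i,\quad \Delta w=(w,w),\quad \ee=(\one,\mathbf 0),\quad \cD_i=(1-q_i)\partial_{a_i}-q_i\partial_{b_i}. \]
A function $G(z)$ is \emph{balanced} if $\cD_iG(\Delta w)=0$ for all $i$ and $w$. Since $\cD_i\bar z=0$ and $\cD_i(a_i-b_i)=1$, every function of $\bar z$ is balanced. So is
\begin{equation}\label{eq:repair}
G(z)-\sum_i(a_i-b_i)\,(\cD_iG)(\Delta\bar z),
\end{equation}
for every smooth $G$.

\begin{definition}[\cite{CGLSZ}]
A \emph{test} is a balanced rational polynomial $G$ that is positive on the cube and whose Hessian entries are all negative there. The constant $\chi$ is the infimum of $\max_{0\le w\le q}G(\Delta w)/G(\ee)$ over all $k$, $q$ and tests $G$.
\end{definition}

The bound $\chi G(\ee)\le\max_{w\le q}G(\Delta w)$ also holds when $G$ is smooth rather than polynomial. Indeed, approximate $G$ in $C^3$ by a rational polynomial and apply \eqref{eq:repair}. The result is $C^2$-close to $G$, so it is a test.

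\subsection{Pseudo-random Sets}

\begin{lemma}\label{lem:prg}
Fix $\rho,\delta>0$. For a ground set $D$, the following distributions of polynomial support can be constructed deterministically in polynomial time. Their guarantees hold for every submodular $\phi:2^D\to[0,M]$, whose multilinear extension we denote by $\Phi$.
\begin{itemize}
\item[(i)] Random sets $R(p)$, $p\in[\rho,1-\rho]^D$, on a common sample space, with $|\E\phi(R(p))-\Phi(p)|\le\delta M$. At each sample point, membership of $u$ is a non-decreasing function of $p_u$ alone.
\item[(ii)] Given disjoint pairs in $D$, a random set $R$ containing exactly one member of each pair, with $\E\phi(R)\ge\Phi(\frac12\one)-\delta M$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma>0$ be small. Here $o(1)$ tends to zero with $\sigma$, uniformly in $D$, $p$ and $\phi$. Put $\ell=\lceil\log_2(|D|+1)\rceil$ and $A=\lceil4^{1/\sigma^2}\rceil$. Greedily assign words in $[A]^\ell$ to the elements, so that any two agree in at most $\sigma^2\ell$ places. This is possible because each word excludes at most a $2^{-\ell}$ fraction of all words. The normalized incidence vectors $v_u\in\mathbb R^{A\ell}$ are non-negative unit vectors with pairwise inner products at most $\sigma^2$.

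Let $G,G'$ be independent standard Gaussian vectors. Obtain $\xi$ by rounding each coordinate of $G+\sigma G'$, independently and without bias, to a neighbouring multiple of $\sigma^3$. Let $\mathcal N$ be the normal distribution function, define $\tau_u$ by $\mathcal N(-\tau_u)=p_u$, and set $R(p)=\{u:\ip{v_u}{\xi}\ge\tau_u\}$. Given $G,G'$, the rounding error in $\ip{v_u}{\xi}$ has mean zero and variance at most $\sigma^6$. By Chebyshev's inequality, for all $u$ and $G$,
\begin{equation}\label{eq:cond}
\Pr[u\in R(p)\mid G]=\mathcal N\big((\ip{v_u}{G}-\tau_u)/\sigma\big)\pm O(\sigma).
\end{equation}
In particular, the marginals of $R(p)$ are $p_u\pm o(1)$.

For the upper bound, replace the membership indicators by independent copies, one at a time. The indicator of $u$ is non-decreasing in the independent coordinates of $\xi$, and the marginal value of $u$ is non-increasing in them. By Harris's inequality, no replacement lowers the expectation. Lemma~\ref{lem:dr}(ii) then gives $\E\phi(R(p))\le\Phi(p)+o(1)M$.

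For the lower bound, apply (S3) conditionally on $G$. With an independent standard normal $Z$, \eqref{eq:cond} gives
\[ \E\phi(R(p))\ge\E\phi(\{u:\ip{v_u}{G}+\sigma Z\ge\tau_u\})-o(1)M. \]
These Gaussians have variances $1+\sigma^2$ and covariances at most $2\sigma^2$. Raising the covariances of a Gaussian vector, with its marginals fixed, cannot raise the expectation of a submodular function \cite{MS}. So we may replace them by $\sqrt{1-\sigma^2}\,Z_u+\sqrt2\sigma Z$ with independent $Z_u$. Given $|Z|\le\sigma^{-1/2}$, the memberships are then independent with probabilities $p_u\pm o(1)$. Thus $\E\phi(R(p))\ge\Phi(p)-o(1)M$.

For (ii), give the members of a pair opposite vectors, use threshold zero, and break ties towards the first member. The lower bound used only an upper bound on the covariances, so it still applies.

Finally, condition on $\|\xi\|_1\le A\ell/\sigma$. This event has probability $1-o(1)$ and contains $2^{O(\ell)}$ lattice points. Probabilities and thresholds may be replaced by close rationals.
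\end{proof}

\section{The Comparison Inequality}\label{sec:comp}

In this section we study functions $J(z,t,y)=J_0(z,t)+yH(z,t)$. In the application, $z$ describes the large coordinates, $t$ scales the tiny elements that we use, and $y$ switches on the tiny elements of the optimum. Fix $q$, let $q_*=\min_i\min\{q_i,1-q_i\}$, and put
\[ \Gamma(J)=\max_{0\le w\le q}J_0(\Delta w,1)-\chi J(\ee,0,1). \]
We first show that for the pair $(t,y)$, an inequality can take the place of balance.

\begin{lemma}\label{lem:exact}
Let $T\ge2$ and $\Lambda\ge1$. Let $J=J_0+yH$ be a positive DR polynomial on $[0,1]^{2k}\times[0,T]\times[0,1]$ that is non-decreasing in $t$ and $y$, and whose second derivatives in $(z,t)$ are negative. Suppose that $H$, $\|\nabla_zH\|_\infty$ and $(1+t)|\partial_tH|$ are at most $\Lambda$. Suppose also that $\cD_iJ_0=0$ and $H<\partial_tJ_0$ at every point $(\Delta w,t)$. Then $\Gamma(J)\ge-C\Lambda(\log T)/T$, where $C$ depends only on $q$.
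\end{lemma}

\begin{proof}
We build a smooth test with one additional pair of variables.

\textbf{Step 1: raise the slope at $y=0$.} The function $\sigma(w,t)=\partial_tJ_0(\Delta w,t)$ is non-increasing. Let $H^+$ be a smoothed maximum of $H(z,t)$ and $\sigma(\bar z,t)$. By the strict inequality, we can choose it smooth, non-increasing, at least $H$, and equal to $\sigma(w,t)$ at $(\Delta w,t)$. For a small $\eta>0$, let $\kappa$ be a smooth, concave, non-decreasing function with $\kappa(y)=y$ for $y\le0$ and $\kappa\le\eta$. For $y\in[-1,1]$, put
\[ B=yH+\kappa(y)(H^+-H). \]

\textbf{Step 2: add a balanced pair.} Take variables $(a_0,b_0)\in[0,1]^2$ with a small rational parameter $q_0\le1/2$. Define
\[ \tau=b_0/q_0,\quad y=a_0-b_0,\quad s=e^{-\tau/T},\quad t=T(1-s),\qquad G=J_0(z,t)+sB(z,t,y). \]
Then $\cD_0=\partial_y-\partial_\tau$ and $dt/d\tau=s$. On the diagonal $y=0$, so $G=J_0(\Delta w,t)$ and $\partial_yG=s\sigma=\partial_\tau G$. Hence $G$ is balanced in all $k+1$ pairs.

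\textbf{Step 3: bound the Hessian.} First use the variables $(z,\tau,y)$. The derivative $\partial_yG=s((1-\kappa')H+\kappa'H^+)$ is non-increasing in all of them. For the other entries, let $y_+=\max\{y,0\}$ and write $G=J(z,t,sy_+)+sE$. As $y\ge-q_0\tau$, the function $E$ and its $(z,t)$-derivatives up to order two are $O(\eta+q_0\tau)$. The hidden constant depends on $J$, but not on $\eta$ or $q_0$. For $G^*=J(z,t,sy_+)$, the chain rule and the signs of the derivatives of $J$ give
\[ \partial_\tau\partial_{z_j}G^*\le\frac{\Lambda s}{T},\qquad
\partial_\tau^2G^*\le\frac{2s^2|\partial_tH|}{T}+\frac{sH}{T^2}\le\frac{\Lambda s}{T}\Big(\frac{2}{1+\tau}+\frac1T\Big). \]
The last inequality uses $t\ge s\tau$. The second derivatives of $G^*$ in $z$ are bounded above by a negative constant.

Passing to the variables $(z,\tau,a_0)$, where $y=a_0-q_0\tau$, changes each Hessian entry by $O_\eta(q_0s)$. Choose $\eta$ small and then $q_0$ much smaller. These changes, and all contributions of $sE$, are then an arbitrarily small multiple of $\sqrt s$, uniformly in $\tau$.

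\textbf{Step 4: absorb the positive entries.} Let $\bar\tau=a_0+(1-q_0)\tau$, which is the weighted mean of the new pair divided by $q_0$. Define $\psi(0)=0$ and
\[ \psi'(r)=\int_r^\infty e^{-v/2T}\Big(\frac1{1+v}+\frac1T\Big)dv,\qquad
U=\frac{100\Lambda}{q_*T}\,\psi(\bar\tau)\Big(k+1-\sum_{i=1}^k\bar z_i\Big). \]
The function $U$ is non-negative, DR and balanced. Since $\bar\tau\le1+\tau$,
\[ \psi'(\bar\tau)\ge\sqrt s,\qquad -\psi''(\bar\tau)\ge\frac{\sqrt s}{4}\Big(\frac1{1+\tau}+\frac1T\Big). \]
Thus, in every entry involving $\tau$ or $a_0$, the Hessian of $U$ outweighs the bounds of Step 3 with a fixed multiple of $\sqrt s$ to spare. So $G+U$ is positive and balanced, and all its Hessian entries are negative.

At $(z,a_0,b_0)=(\ee,1,0)$, its value is at least $J(\ee,0,1)$. At a diagonal point below $(q,q_0)$ we have $t\le\tau=\bar\tau\le1$. There its value is at most $J_0(\Delta w,1)+C\Lambda(\log T)/T$, because $\psi(1)\le\psi'(0)=O(\log T)$. The definition of $\chi$ finishes the proof.
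\end{proof}

\begin{definition}
An \emph{$(M,T)$-profile} is a non-negative DR polynomial $J=J_0+yH$ on $[0,1]^{2k}\times[0,3T]\times[0,1]$ that is non-decreasing in $t$ and $y$, and satisfies $J_0\le M(1+t)$ and $H\le M$.
\end{definition}

\begin{lemma}\label{lem:comp}
For all $q$, $M\ge1$ and $\epsilon>0$, there are rationals $T,\rho>0$ and bounded continuous functions $\alpha_1,\ldots,\alpha_k$ and $\beta\ge0$ on $\Omega=[\rho,1-\rho]^k\times[\rho,3T]$ such that every $(M,T)$-profile satisfies
\[ \Gamma(J)+\epsilon+\int_\Omega\Big[\sum_i\alpha_i\,\cD_iJ_0+\beta\,(H-\partial_tJ_0)\Big]\,dw\,dt\ge0. \]
The functions $\cD_iJ_0$, $H$ and $\partial_tJ_0$ are evaluated at $(\Delta w,t)$.
\end{lemma}

\begin{proof}
Let $\xi_0$ and the $k$ coordinates of $\xi$ be independent, with a smooth density supported inside $(\rho,2\rho)$. For $t\le T$, put
\[ (z',t')=\big((1-3\rho)z+\Delta\xi,\ t+\xi_0(1+t)\big),\qquad \bar J(z,t,y)=\E J(z',t',y). \]
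Then $\bar J=\bar J_0+y\bar H$ is a non-negative DR polynomial, non-decreasing in $t$ and $y$. By Lemma~\ref{lem:dr}(i), $\bar J(\ee,0,1)\ge(1-2\rho)^2J(\ee,0,1)$. By concavity along rays, the maximum in $\Gamma$ grows by a factor of at most $1+4\rho/q_*$. Fix $\rho$ so small that $\Gamma(\bar J)\le\Gamma(J)+\epsilon/3$ for all profiles.

Integration by parts in $\xi_i$ and $\xi_0$ bounds $|(\partial_{a_i}+\partial_{b_i})\bar H|$ and $(1+t)|\partial_t\bar H|$ by some $\Lambda\ge M$ that is independent of $T$. As $\bar H$ is non-increasing, also $\|\nabla_z\bar H\|_\infty\le\Lambda$. Fix $T$ so that the error in Lemma~\ref{lem:exact} is at most $\epsilon/3$.

For $z=\Delta w$, define
\[ r_i(w,t)=\cD_i\bar J_0(z,t)\quad(1\le i\le k),\qquad r_0(w,t)=\E(H-\partial_tJ_0)(z',t'). \]
Since $\partial_tJ_0\ge0$, we have $r_0\ge\bar H-\partial_t\bar J_0$ on the diagonal. The functions $\cD_iJ_0$ and $H-\partial_tJ_0$ are uniformly bounded on $\Omega$, by Lemma~\ref{lem:dr}(ii) and $\partial_tJ_0\le J_0/t$. Each $r_i$ is an integral of one of them against a smooth non-negative kernel. So the $r_i$ are bounded in $C^3$, uniformly over all profiles. By compactness, for every $\delta'>0$ there are $\delta>0$ and a finite set of points with the following property. If
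\begin{equation}\label{eq:net}
r_0\le\delta\ \text{ and }\ |r_1|,\ldots,|r_k|\le\delta\ \text{ at these points},
\end{equation}
then $r_0\le\delta'$ everywhere and $r_1,\ldots,r_k$ have $C^2$ norm at most $\delta'$.

Assume \eqref{eq:net}, and let
\[ J'=\bar J-\sum_{i=1}^k(a_i-b_i)r_i(\bar z,t)+\frac\epsilon6\Big(2-\Big(1-\frac{t+\sum_i\bar z_i}{2(T+k)}\Big)^2\Big). \]
The last term is balanced and lies in $[\epsilon/6,\epsilon/3]$. Its $t$-derivative is positive, and its second derivatives in $(z,t)$ are negative. For $\delta'$ small enough, independently of $J$, it follows that $J'$ satisfies all hypotheses of Lemma~\ref{lem:exact} and that $\Gamma(J')\le\Gamma(\bar J)+\epsilon/3$. Hence \eqref{eq:net} implies $\Gamma(J)\ge-\epsilon$.

Let $\mathcal L$ consist of zero and the evaluations of $r_0,\pm r_1,\ldots,\pm r_k$ at the chosen points. These are linear functionals of $J$. Since always $\Gamma\ge-2M$, every profile satisfies
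\[ \max_{\ell\in\mathcal L}\big(\Gamma(J)+\epsilon+(2M/\delta)\,\ell(J)\big)\ge0. \]
Profiles form a convex set and $\Gamma$ is convex. By the minimax theorem, one fixed convex combination of these finitely many expressions is non-negative on all profiles. This is the claimed inequality. We have $\beta\ge0$ because $r_0$ occurs only with a plus sign.
\end{proof}

\section{The Algorithm}\label{sec:alg}

Assume that $1/\epsilon\ge8$ is an integer, and let $\lambda=1-\epsilon$. The notation $O(\epsilon)$ hides only a dependence on $d$.

\subsection{Reshape the Instance}\label{sec:reshape}

Let $OPT$ be the optimal value, and let $V_0$ be the best value of a feasible set with at most one element. Then $V_0\le OPT\le nV_0$. We may assume $V_0>0$ and guess $V\in[OPT,2\,OPT]$ among $O(\log n)$ values.

Let $1/\omega$ be a large integer constant, which is chosen last. Order an optimal set greedily by marginal value. Guess its first $1/\omega$ elements $E$ and their bins; a smaller optimal set is found outright. Every other optimal element has $f(u\mid E)\le\omega V$. Delete the elements violating this bound, charge $E$ to its bins, and replace $f$ by $f(E\cup\cdot)/V$. For the correct guess, there is an optimal set $O$ with
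\begin{equation}\label{eq:norm}
1/2\le f(O)\le1,\qquad\text{and}\qquad f(u\mid\emptyset)\le\omega\ \text{ for all }u.
\end{equation}

Let $P_j$ be the convex hull of the sets satisfying the $j$-th constraint, and let $P=\bigcap_jP_j$. Put $o=\lambda\one_O$. A \emph{$j$-prefix} is a prefix of $N$ when it is sorted by decreasing $j$-th cost. Given $x$ and a linear order on $N$, a vector $y\ge0$ is \emph{$(r,A)$-covered} if $y(I)\le r\,x(I)+A$ for every interval $I$ of the order. We apply this term to sets through their indicators.

\begin{lemma}\label{lem:order}
Given $x\in P$, one can compute an order with the following property. For all constants $r,A\ge1$ there is a constant $A'$ such that every $(r,A)$-covered $y$ satisfies $y(I)\le(1+\epsilon)r\,x(I)+A'$ for all $j$ and all $j$-prefixes $I$.
\end{lemma}

\begin{proof}
Let $\theta=1+\epsilon/4$, and choose an integer $K$ with $\theta(1+d\theta^{-K})\le1+\epsilon/2$. If $I$ is the $j$-prefix ending at $u$, put $\ell_j(u)=\lfloor\log_\theta(1+x(I))\rfloor$. Let $\ell'_j=\min\{\ell_j,K+\min_i\ell_i\}$. Group the elements into cells by $(\ell'_1,\ldots,\ell'_d)$, and list them cell by cell.

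Consider a $j$-prefix $I$ whose last element has $\ell_j=h$. It lies in $\{\ell'_j\le h\}$, which is a union of at most $(h+1)(2K+1)^d$ cells. Every element of this union has $\ell_j\le h$, or $\ell_i\le h-K$ for some $i$. So its mass under $x$ is at most $\theta^{h+1}(1+d\theta^{-K})\le(1+\epsilon/2)(1+x(I))$. Sum the covering inequalities over these cells. The additive terms total $O(\log(2+x(I)))$, which is at most $\epsilon x(I)/2$ plus a constant.
\end{proof}

From now on, covering refers to this order.

\begin{lemma}\label{lem:pack}
For all constants $r,A\ge1$ there is a constant $C$, independent of $\omega$, such that from any $(r,A)$-covered set $S$ one can compute in polynomial time a feasible $S'\subseteq S$ with
\[ f(S')\ge\big((1-3\epsilon)/r\big)^df(S)-C\omega. \]
\end{lemma}

\begin{proof}
Let $v$ be a chain vector of $f$ on $S$, and discard the elements with $v_u<0$. The remaining weights are at most $\omega$ and total at least $f(S)-f(\emptyset)$. Every subset $S'$ has $f(S')\ge f(\emptyset)+v(S')$. We show that, for one constraint, any set of remaining elements has a packable subset retaining a $(1-2\epsilon)/r$ fraction of its weight, up to $O(\omega)$. Running the PTAS of \cite{CK} for the $d$ constraints in turn then proves the lemma.

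Drop the $\lceil A'\rceil$ most costly elements. By Lemma~\ref{lem:order}, the indicator of the rest, divided by $(1+\epsilon)r$, has mass at most $x(I)$ on every prefix $I$. Prefix constraints with integral bounds define an integral polytope. So some subset $S_1$ keeps a $1/((1+\epsilon)r)$ fraction of the weight and has $|S_1\cap I|\le\lceil x(I)\rceil$ for all $I$.

Sort the bins by decreasing budget and cut them into batches of $K$ bins, where $K$ is a large constant. Call the first $1/\epsilon$ batches \emph{early} and the others \emph{late}. A \emph{unit} is one bin of an early batch, or a whole late batch. Write $x$ as the mean of a random packing, and let $x^U$ be the mean content of unit $U$. Lay the elements along a line by decreasing cost, with lengths $x^U_u$. For $1\le i\le\lceil x^U(N)\rceil$, create a slot whose cost is that of the element just after position $i-1$. For every prefix $I$, at least $\sum_U\lceil x^U(I)\rceil\ge\lceil x(I)\rceil$ slots come from elements of $I$. Hence $S_1$ can be matched to slots of no smaller cost.

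Slot $i\ge2$ costs no more than any element meeting $(i-2,i-1)$. Therefore a single bin can hold all its slots but the first. Emptying these first slots loses at most $K/\epsilon$ elements.

In a late batch, choose for each element of the random packing a uniform point of its segment. Replace the element by slot $i$ if the point lies in $(i-2,i-1)$, and drop it if there is no such slot. Every slot but the first is used once in expectation. So the Gilmore--Gomory LP packs all slots into $K+1$ bins of the largest budget in the batch. By \cite{KK}, they fit integrally into $K+O(\log^2K)\le(1+\epsilon)K$ such bins. Keep the $K$ of greatest weight.

Finally, discard the early batch of least weight, and move the content of each subsequent batch into the preceding batch. The result is a valid packing. The last two steps lose at most an $\epsilon$ fraction of the weight.
\end{proof}

\begin{lemma}\label{lem:round}
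Fix constants $b$ and $M'$. Suppose that all coordinates of $y\in[0,1]^N$ are multiples of $2^{-b}$, and that $f\le M'$ on subsets of its support. Then one can compute in polynomial time a set $S$ with $f(S)\ge F(y)-\epsilon$ and $|S\cap I|\le y(I)+2$ for all intervals $I$.
\end{lemma}

\begin{proof}
For $\theta=2^{-b},\ldots,1/2$, let $U$ be the set of coordinates that are odd multiples of $\theta$, and pair them consecutively along the order. The function $\phi(R)=F(y-\theta\one_U+2\theta\one_R)$ is submodular on $U$, and its multilinear extension at $\frac12\one$ equals $F(y)$. Draw $R$ from Lemma~\ref{lem:prg}(ii) with $\delta=\epsilon/(bM')$, and move $y$ accordingly. This changes each interval sum by at most $2\theta$, and lowers $F$ by at most $\epsilon/b$ in expectation. After $b$ rounds, $y$ is integral. There are polynomially many outcomes, and we return the best.
\end{proof}

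\subsection{One Iteration}

\begin{lemma}\label{lem:step}
For every integer $k\ge1$ there is an integer $k'>k$ such that the following holds for small enough $\omega$. Given $x\in P$, one can compute deterministically in polynomial time a feasible set $S$ and a vector $g$, with $\|g\|_\infty$ bounded by a constant, such that
\[ \chi f(O\setminus N')\le f(S)+\ip{g}{o-x}+O(\epsilon),\qquad N'=\{u:\lambda^{k'}<x_u\le\lambda^k\}. \]
\end{lemma}

\begin{proof}
For $1\le i\le k$, let $q_i=\lambda^i$ and $D_i=\{u:\lambda^i<x_u\le\lambda^{i-1}\}$. Let $D=\bigcup_iD_i$ and $Z=\{u:x_u\le\lambda^{k'}\}$. We regard $w\in[0,1]^k$ as the vector on $D$ that equals $w_i$ on $D_i$.

Put $M=2(2/q_k)^d+2$, and take $T,\rho,\alpha,\beta$ from Lemma~\ref{lem:comp}. Then choose, in this order, a small mesh $\gamma$, large powers of two $L\ll Q$, a small accuracy $\delta$, a large $\Lambda$, a large $k'$, and a small $\omega$. All are constants. Cut $\Omega$ into cubes of side $\gamma$. A cube $c$ has lower corner $(w_c,t_c)$ and weight $\beta_c=\int_c\beta\ge0$. The integrals of $\alpha_i$ and $\beta$ over the cubes are built into the algorithm, as sufficiently close rationals.

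\textbf{Step 1: choose representatives.} Cut $Z$ along the order into \emph{chunks} of mass between $L$ and $L+1$ under $x$; the last may be lighter. Let $C(u)$ be the chunk of $u$. We maintain disjoint \emph{parts} $X_{hj}\subseteq Z$, for $h\in[1/\epsilon]$ and $j\in[Q]$, each with at most one element per chunk. Put $X_h=\bigcup_jX_{hj}$.

The union of $D$ and any $L$ parts is $(1/q_k,3L)$-covered. By Lemma~\ref{lem:pack} and \eqref{eq:norm}, its subsets have value at most $M-2$ once $\omega$ is small. By subadditivity,
\begin{equation}\label{eq:value}
f(S)\le(M-1)(1+\nu/L)\quad\text{if $S$ lies in the union of $D$, $O$ and $\nu$ parts.}
\end{equation}
So we can choose the sets $R(p)\subseteq D$ of Lemma~\ref{lem:prg}(i) to have additive error at most $\delta$ on all functions used below.

Let $W_h(t)$ be the random union that includes each $X_{hj}$ independently with probability $tL/Q$. For $S\subseteq Z$, let $f_c(S)=\E f(S\cup R(w_c))$. Define
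\[ \Psi=\frac QL\sum_h\sum_c\frac{\beta_c}{t_c}\,\E f_c(W_h(t_c)),\qquad
f_{hj}(S)=\sum_c\beta_c\,\E f_c\big(S\cup(W_h(t_c)\setminus X_{hj})\big). \]
Both can be evaluated exactly in polynomial time. The function $f_{hj}$ is submodular because $\beta_c\ge0$. A change of $X_{hj}$ changes $\Psi$ and $f_{hj}(X_{hj})$ by the same amount.

Starting from empty parts, apply the following moves while one of them raises $\Psi$ by more than $\epsilon/n$.
\begin{itemize}
\item Delete an element from its part.
\item Take $u\in Z\setminus X_h$ out of its part, if it has one, and insert it into $X_{hj}$. Evict the element of $X_{hj}$ in $C(u)$, if there is one.
\end{itemize}
By \eqref{eq:value}, this stops after $O(n)$ moves. Let $\mu_u=f_{hj}(u\mid X_{hj}\setminus\{u\})+\epsilon/n$ for $u\in X_{hj}$, and $\mu_u=0$ outside the parts. Then $\mu\ge0$. Different indices $h$ contribute separately to $\Psi$, so local optimality and submodularity give
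\begin{equation}\label{eq:local}
f_{hj}(u\mid X_{hj})\le\mu_u+\mu(X_{hj}\cap C(u))+\epsilon/n\qquad(u\in Z\setminus X_h).
\end{equation}
Finally, apply (S4) to each set $D\cup X_h$. Let $\pi$ be the average of the resulting vectors, extended by zero and restricted to $Z$. Then $\|\pi\|_1\le M(1+Q/L)$.

\textbf{Step 2: the profile.} This step belongs to the analysis only. For $u\in D_i$, let $A_u=q_i+\lambda(o_u-x_u)$, so that $\lambda o_u\le A_u\le\lambda o_u+\epsilon\le1$. Choose $h$ uniformly, and form a random set from three conditionally independent pieces:
\begin{itemize}
\item each $u\in D_i$, independently with probability $A_ua_i+(1-A_u)b_i$;
\item the set $W_h(t)$;
\item the whole set $O_h=(O\cap Z)\setminus X_h$, with probability $\lambda y$.
\end{itemize}
Let $J^*=J_0^*+yH^*$ be its expected value. For fixed $h$, we include disjoint sets independently. Hence $J^*$ is a non-negative DR polynomial for $0\le t\le Q/L$. By \eqref{eq:value}, $J^*\le(M-1)(1+t)$, and by subadditivity $H^*\le1$. Two applications of (S1) give
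\begin{equation}\label{eq:opt}
J^*(\ee,0,1)\ge\lambda^3f(O\setminus N').
\end{equation}
For $t\le3T$ and large $Q$, concavity gives $\partial_tJ^*\ge-J^*/(Q/L-t)\ge-\epsilon$. Submodularity gives $H^*\ge\lambda\,\E f(O_h\mid D\cup X_h)\ge-\ip\pi o$. Consequently,
\begin{equation}\label{eq:profile}
J=J^*+\epsilon t+y\ip\pi o\quad\text{is an $(M,T)$-profile if }\ip\pi o\le1.
\end{equation}

We will use a simple fact about the grid. If a function on $\Omega$ is bounded and non-increasing, its oscillations on the cubes telescope along the diagonals of the grid. So their sum, weighted by volume, is $O(\gamma)$. In each use below, the bound on the function is independent of $L$ and $Q$.

\textbf{Step 3: the large coordinates.} Let $\phi_t(S)=\E f(S\cup W_h(t))$ for $S\subseteq D$, with $h$ uniform, and let $\Phi_t$ be its multilinear extension. By the choice of $A_u$,
\[ \cD_iJ_0^*(\Delta w,t)=\lambda\sum_{u\in D_i}\partial_u\Phi_t(w)\,(o_u-x_u). \]
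For each cube $c$, compute a chain vector $v^c$ of the submodular function $S\mapsto\E\phi_{t_c}(R(w_c+\gamma\one_S))$. By (S2) and concavity, every $S\subseteq D$ satisfies
\[ \gamma\ip{\nabla\Phi_{t_c}(w_c+\gamma\one)}{\one_S}-2\delta\le v^c(S)\le\gamma\ip{\nabla\Phi_{t_c}(w_c)}{\one_S}+2\delta. \]
Take $(w,t)\in c$, and apply this to the sets of positive and of negative coordinates of $v^c/\gamma-\nabla\Phi_t(w)$. The $\ell_1$ norm of this vector is then at most $4\delta/\gamma$ plus the oscillation of $\sum_u\partial_u\Phi_t(w)$ on $c$. That sum is non-increasing, and it is bounded by Lemma~\ref{lem:dr}(ii). Define $g'_u=(\lambda/\gamma)\sum_cv^c_u\int_c\alpha_i$ for $u\in D_i$, and $g'_u=0$ outside $D$. For small $\gamma$ and $\delta$, the grid fact yields
\begin{equation}\label{eq:dense}
\int_\Omega\sum_i\alpha_i\,\cD_iJ_0^*\le\ip{g'}{o-x}+\epsilon,
\end{equation}
and $\|g'\|_1$ is bounded by a constant.

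\textbf{Step 4: the tiny coordinates.} Define $g''_u=\mu_u+(\epsilon/Q)\mu(C(u))\ge0$ on $Z$, and $g''_u=0$ elsewhere. Sum \eqref{eq:local} over $u\in O_h$, and average over $h$ and $j$. By submodularity,
\[ \sum_c\beta_c\,\E f_c\big(O_h\mid W_h(t_c)\cup X_{hj}\big)\le g''(O)+\epsilon. \]
The extra part $X_{hj}$ has little effect. Indeed, let $\nu$ be the number of indices selected for $W_h(t)$. Adding a uniform index reweights the distribution of the index set by $\nu/(tL)$. This factor has mean $1$ and variance at most $1/(\rho L)$. By Cauchy--Schwarz and \eqref{eq:value}, removing $X_{hj}$ changes the left side by $O(L^{-1/2})$. Replacing $R(w_c)$ by independent rounding changes it by $O(\delta)$. Multiplying by $\lambda$, we get
\begin{equation}\label{eq:hidden}
\sum_c\beta_cH^*(\Delta w_c,t_c)\le\ip{g''}{o}+2\epsilon.
\end{equation}

Next, differentiate the inclusion probabilities of the parts. This gives
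\[ \sum_c\beta_c\,\partial_tJ_0^*(\Delta w_c,t_c)\ge\frac{\epsilon L}{Q}\sum_{h,j}f_{hj}(X_{hj}\mid\emptyset)-O(L\delta)\ge\frac{\epsilon L}{Q}\mu(Z)-2\epsilon. \]
The second inequality holds by submodularity. Since $\partial_tJ_0^*\le J_0^*/t$, the left side is bounded independently of $L$ and $Q$. Moreover, $\ip{g''}{x}\le(\lambda^{k'}+\epsilon(L+1)/Q)\,\mu(Z)$. So, for large $L$ and $k'$,
\begin{equation}\label{eq:visible}
\ip{g''}{x}\le\sum_c\beta_c\,\partial_tJ_0^*(\Delta w_c,t_c)+3\epsilon.
\end{equation}
Both $\mu(Z)$ and $\ip{g''}{x}$ are bounded by constants independent of $\Lambda$ and $k'$. Apply the grid fact to $H^*$ and $\partial_tJ_0^*$. Together with \eqref{eq:hidden} and \eqref{eq:visible}, it gives
\begin{equation}\label{eq:sparse}
\int_\Omega\beta\,(H^*-\partial_tJ_0^*)\le\ip{g''}{o-x}+6\epsilon.
\end{equation}

\textbf{Step 5: the feasible set.} Fix $b$ with $2^{-b}\le\min\{L/Q,\epsilon^2q_k\}$. For every $h$ and every $w\in[0,1]^k$ with $w\le(1+\epsilon)q$ and coordinates in $2^{-b}\mathbb Z$, form the vector $y=w+(L/Q)\one_{X_h}$. It is $(1+\epsilon,3L)$-covered. Apply Lemma~\ref{lem:round} and then Lemma~\ref{lem:pack} to each such vector, and let $S$ be the best result.

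By (S3), applied to one part at a time, rounding the elements of a part independently is no worse than rounding them together. Hence $F(y)\ge J_0^*(\Delta w,1)$ for some $h$. By Lemma~\ref{lem:dr}(i), rounding any $w\le q$ up to the grid loses a factor of at most $\lambda$. Therefore
\begin{equation}\label{eq:cand}
\max_{w\le q}J_0^*(\Delta w,1)\le f(S)+O(\epsilon).
\end{equation}

\textbf{Step 6: the direction.} Let $g=g'+g''+\Lambda\pi$. Choose the constant $\Lambda$ to exceed both $\int_\Omega\beta$ and the bound on $2+\|g'\|_1+\ip{g''}{x}$. For large $k'$ we have $\Lambda\ip\pi x\le\Lambda\lambda^{k'}\|\pi\|_1\le\epsilon$.

If $\ip\pi o>1$, then $\ip g{o-x}\ge1$ and the lemma is immediate. Otherwise, apply Lemma~\ref{lem:comp} to the profile \eqref{eq:profile}. By \eqref{eq:opt}, \eqref{eq:dense}, \eqref{eq:sparse} and \eqref{eq:cand},
\[ \chi f(O\setminus N')\le f(S)+\ip{g'+g''}{o-x}+\Lambda\ip\pi o+O(\epsilon)\le f(S)+\ip g{o-x}+O(\epsilon).\qedhere \]
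\end{proof}

\subsection{The Final Algorithm}

Exact projection onto $P$ is not available. The following substitute suffices, and it is the reason for comparing with $o=\lambda\one_O$ rather than $\one_O$.

\begin{lemma}\label{lem:proj}
Given $y\in\mathbb R^N$ and $\zeta\in(0,1)$, one can compute $x\in P$ with $\|x-o\|^2\le\|y-o\|^2+\zeta$, in time polynomial in the input size, $\|y\|$ and $1/\zeta$.
\end{lemma}

\begin{proof}
Maintain points $x^j\in P_j$, initially zero, and let $\Xi=\|x^1-y\|^2+K\sum_j\|x^j-x^1\|^2$. For each $j$, run the PTAS of \cite{CK} on the positive coordinates of $-\nabla_j\Xi$. It returns a set $S_j$ with $\ip{-\nabla_j\Xi}{\one_{S_j}}\ge\ip{-\nabla_j\Xi}{o}$. If $\sum_j\ip{-\nabla_j\Xi}{\one_{S_j}-x^j}>\zeta/2$, a short step towards these sets lowers $\Xi$ by an inverse polynomial amount, and we repeat.

At termination, expanding the quadratic $\Xi$ around the current point and evaluating at $(o,\ldots,o)$ gives
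\[ \|y-o\|^2\ge\Xi+\|x^1-o\|^2-\zeta/2. \]
The coordinatewise minimum $x$ of the points $x^j$ lies in $P$, and $\|x-x^1\|^2\le\Xi/K$. A polynomially large $K$ completes the proof.
\end{proof}

Let $k_1=1$, and let $k_{i+1}$ be the integer $k'$ that Lemma~\ref{lem:step} provides for $k=k_i$. Choose $\omega$ small enough for $k_1,\ldots,k_{1/\epsilon}$, and let $C$ bound $\|g\|_\infty^2$ in all these cases. The complete procedure is Algorithm~\ref{alg:final}.

\begin{algorithm}[ht]
\KwIn{an instance of $d$-SMKP and a constant $\epsilon>0$.}
\ForEach{guess of Section~\ref{sec:reshape}}{
 Reshape the instance, and record the guessed set $E$.\\
 Let $x=\mathbf 0$ and $\eta=\epsilon/(Cn)$.\\
 \For{$\lceil n/(\eta\epsilon)\rceil$ rounds}{
  For $1\le i\le1/\epsilon$, compute $(S_i,g_i)$ by Lemma~\ref{lem:step} with $k=k_i$, and record $E\cup S_i$.\\
  Let $g=\epsilon\sum_ig_i$.\\
  Obtain the next $x$ from Lemma~\ref{lem:proj}, with $y=x+\eta g$ and $\zeta=\eta\epsilon$.
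 }
}
\Return the best recorded set.
\caption{The Final Algorithm for Non-monotone $d$-SMKP}\label{alg:final}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the correct guess, and let $S$ be the best set found in the reshaped instance. In any round, the $1/\epsilon$ omitted sets $N'$ are disjoint. Averaging Lemma~\ref{lem:step} and using (S1), we obtain
\[ \chi f(O)\le f(S)+\ip g{o-x}+O(\epsilon). \]
By Lemma~\ref{lem:proj}, the round changes $\|x-o\|^2$ by at most
\[ -2\eta\ip g{o-x}+\eta^2Cn+\eta\epsilon=-2\eta\big(\ip g{o-x}-\epsilon\big). \]
Initially $\|x-o\|^2\le n$, so some round has $\ip g{o-x}\le2\epsilon$. As $f(O)\ge1/2$, it follows that $f(S)\ge(\chi-O(\epsilon))f(O)$. Rescaling $\epsilon$ gives the ratio.

There are polynomially many guesses and rounds, and every step is deterministic. Since $P$ is down-closed, the iterates can be rounded down to inverse polynomial precision. For an incorrect guess, we stop the run when it exceeds the polynomial time bound that holds for the correct one. All recorded sets are feasible.
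\end{proof}

\section{Conclusion}\label{sec:concl}

The approximation threshold of non-monotone SMKP is $\chi$, and it can be approached without randomness. Thus neither an unbounded number of bins nor a constant number of such constraints lowers the ratio below that of a matroid.

The algorithm is far from practical. Its constants and exponent grow very quickly with $1/\epsilon$, and the multipliers of Lemma~\ref{lem:comp} come from an existence argument. A simple algorithm with the same ratio would be valuable, as would an extension to an additional matroid constraint. We do not resolve the other question raised in \cite{FKNRS,SZZ}, which is whether the loss of $\epsilon$ can be removed for monotone functions.

\appendix
\section{The Lower Bound}

We use the following result \cite[Theorem 2 and Section 3.1]{CGLSZ}. For every $\epsilon>0$ there are $k$ and $q\in(\mathbb Q\cap(0,1))^k$ with this property. Split $k\ell$ coordinates into blocks $E_1,\ldots,E_k$ of size $\ell$, where all $q_i\ell$ are integers, and let
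\[ K=\{y\in[0,1]^{k\ell}:y(E_i)\le q_i\ell\text{ for all }i\}. \]
For arbitrarily large $\ell$, a randomized $(\chi+\epsilon/2)$-approximation for maximizing a non-negative DR function $\Phi$ over $K$ needs $\exp(\Omega(\ell))$ queries in expectation.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix a small $\delta>0$ and an integer $r\ge2/(\delta^2q_*)$. Replace each coordinate of $E_i$ by $r^i$ elements of cost $2k+1-i$, and create $q_i\ell r^i$ bins with this budget. Let $y(S)$ record the fraction of the elements of each coordinate that lie in $S$. The function $f(S)=\Phi(y(S))$ is non-negative and submodular, and each query to it is one query to $\Phi$. Also $n=\Theta(\ell)$.

Every bin holds at most one element. So a feasible set has at most $\sum_{j\le i}q_j\ell r^j\le(1+\delta)q_i\ell r^i$ elements from block $i$. Hence $y(S)/(1+\delta)$ lies in $K$, and by Lemma~\ref{lem:dr}(i) its value is at least $f(S)/(1+\delta)$.

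Conversely, let $y^*$ maximize $\Phi$ over $K$, and round $(1-\delta)y^*$ up to multiples of $1/r$. The result lies in $K$, so it equals $y(S)$ for a feasible $S$. By Lemma~\ref{lem:dr}(i), its value is at least $(1-\delta)^2\Phi(y^*)$. For small $\delta$, a $(\chi+\epsilon)$-approximation for SMKP therefore gives a $(\chi+\epsilon/2)$-approximation over $K$ with the same number of queries.
\end{proof}

\end{document}
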